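\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}

\begin{document}

\title[Nonlinear Schr\"odinger equations with threshold eigenvalues]{Soliton resolution and radiation damping for higher dimensional Schr\"odinger equations with threshold eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long time behavior of small $H^1$ solutions of $i\partial_tu=Hu\pm|u|^{p-1}u$ on $\R^n$, $n\ge5$, when $H=-\Delta+V\ge0$ has an eigenvalue at zero energy and $1+\frac4n<p<1+\frac4{n-2}$. In the focusing case every small solution resolves into a free wave and at most one soliton. In the defocusing case every small solution scatters. The eigenfunction $\psi$ is then only metastable, and for initial data $\eps\psi$ we prove the damping law
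$$|\la u(t),\psi\ra|=\eps\,(1+\gamma\eps^\alpha t)^{-1/\alpha}+o(\eps),\qquad \alpha=\tfrac12(n-2)(p-1),$$
uniformly in $t\ge0$, with $\gamma$ an explicit positive multiple of $(\int V\psi)^2$. For $n\ge9$ the resolution theorem holds on one fixed ball of initial data for all potentials near $V$. It is therefore uniform as an eigenvalue emerges from the continuous spectrum.
\end{abstract}

\maketitle

\section{Introduction}

Solutions of the free Schr\"odinger equation on $\R^n$ obey the dispersive estimate
$$\|e^{it\Delta}f\|_\infty\le|4\pi t|^{-\frac n2}\|f\|_1 .$$
A principal reason to seek the same bound for $H=-\Delta+V$ is the nonlinear equation
\begin{equation}\label{nls}
i\partial_tu=Hu+\sigma|u|^{p-1}u,\qquad u(0)=u_0\in H^1(\R^n),
\end{equation}
which is defocusing for $\sigma=1$ and focusing for $\sigma=-1$. The soliton resolution problem asks whether a global solution separates, for large times, into a free wave and standing waves $e^{-iEt}Q(x)$.

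For small data the answer depends on the spectrum of $H$. The case of one negative eigenvalue was treated for localized data by Soffer and Weinstein \cite{SW1} and by Pillet and Wayne \cite{PW}, and in the energy space in three dimensions by Gustafson, Nakanishi and Tsai \cite{GNT}. With several negative eigenvalues, the discrete modes lose mass to the continuum according to a nonlinear Fermi golden rule, see \cite{Sig,SW2,TY,CM}. The asymptotic results in these works assume that zero is a regular point of the spectrum. They also treat the nonlinear shift of an eigenvalue as small compared with its distance from the continuous spectrum. In dimensions $n\ge5$, Tao \cite{T1,T2} split bounded solutions into radiation and a compact part, for $V=0$ and for radial solutions of the defocusing equation with a potential. His theorems need no spectral hypothesis, but they do not identify the compact part.

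The linear theory at a threshold eigenvalue is well developed. Extending work of Jensen \cite{Jen} in weighted $L^2$ spaces, Goldberg and Green \cite{GG1,GG2} showed for $n\ge5$ that the low energy part of $e^{itH}P_{ac}(H)$ has a rank one leading term of size $|t|^{2-\frac n2}$ from $L^1$ to $L^\infty$, unless $\int V\psi=0$ for every zero energy eigenfunction $\psi$. For the $L^p$ theory of the wave operators see \cite{GG3,Yaj} and the recent paper of Cheng, Miao and Yao \cite{CMY}.

We know of no corresponding result for \eqref{nls}, and there are two obstacles. The rate $|t|^{2-\frac n2}$ is not integrable when $n=5,6$. In addition there is no spectral gap in any dimension, so an arbitrarily weak nonlinearity decides whether the eigenvalue leaves the continuous spectrum or enters it. In this paper we solve the small data problem when the threshold eigenvalue is the bottom of the spectrum.

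To state the results, fix
$$n\ge5,\qquad 1+\frac4n<p<1+\frac4{n-2},\qquad\beta>n,$$
and write $\la x\ra=1+|x|$ and $\|V\|_{\beta}=\sup_x\la x\ra^\beta(|V|+|\nabla V|)$. Potentials are always real and $C^1$. We assume that
\begin{equation}\label{hyp}
\|V\|_\beta<\infty,\qquad H=-\Delta+V\ge0,\qquad\text{zero is an eigenvalue of }H.
\end{equation}
The eigenspace is then spanned by a function $\psi>0$ with $\|\psi\|_2=1$. Set
$$c_0=\int_{\R^n}\psi^{p+1}\,dx,\qquad A=\int_{\R^n}V\psi\,dx .$$
By Lemma~\ref{lem:spec}, $A\ne0$. So $H$ falls in the case of slowest decay in \cite{GG1,GG2}.

\begin{theorem}\label{thm:main}
Assume \eqref{hyp}. There is $\eps_0>0$ such that for $\|u_0\|_{H^1}\le\eps_0$ the solution of \eqref{nls} is global and has the following behavior.
\begin{enumerate}
\item If $\sigma=1$, there is $u_+\in H^1$ such that $\|u(t)-e^{it\Delta}u_+\|_{H^1}\to0$ as $t\to\infty$.
\item If $\sigma=-1$, there are standing waves $e^{-iE_\rho t}Q_\rho$, $0<\rho\le\eps_0$, with $\|Q_\rho\|_2=\rho$. As $\rho\to0$ they satisfy $Q_\rho/\rho\to\psi$ in $H^1$ and $E_\rho/\rho^{p-1}\to-c_0$. Put $Q_0=0$. There are $u_+\in H^1$ and a real function $\theta$ such that
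\begin{equation}\label{resolution}
\lim_{t\to\infty}\big\|u(t)-e^{it\Delta}u_+-e^{i\theta(t)}Q_\rho\big\|_{H^1}=0,\qquad\rho^2=\|u_0\|_2^2-\|u_+\|_2^2 .
\end{equation}
\end{enumerate}
\end{theorem}

Thus the defocusing nonlinearity destroys the bound state. The next theorem gives the rate at which it does so.

\begin{theorem}\label{thm:damp}
Assume \eqref{hyp} and $\sigma=1$. Let $u_\eps$ be solutions of \eqref{nls} such that, as $\eps\to0$,
$$\|u_\eps(0)-\eps\psi\|_2=o(\eps),\qquad\la Hu_\eps(0),u_\eps(0)\ra=O(\eps^{p+1}).$$
Then
$$\sup_{t\ge0}\Big|\,\eps^{-1}|\la u_\eps(t),\psi\ra|-(1+\gamma\eps^\alpha t)^{-1/\alpha}\Big|\longrightarrow0,$$
where
$$\alpha=\frac{(n-2)(p-1)}2,\qquad\gamma=\frac{\alpha\pi|S^{n-1}|}{2(2\pi)^n}\,c_0^{\frac{n-2}2}A^2 .$$
\end{theorem}

This is a nonlinear counterpart of the threshold golden rule of Jensen and Nenciu \cite{JN}. The usual nonlinear golden rule must be imposed as a nondegeneracy hypothesis. Here it always holds, because $A\neq0$.

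The focusing equation treats the same data very differently. Its energy
$$\cE(u)=\la Hu,u\ra+\tfrac{2\sigma}{p+1}\|u\|_{p+1}^{p+1}$$
satisfies $\cE(u_0)=\cE(Q_\rho)+\|\nabla u_+\|_2^2$ by \eqref{resolution}. For $u_0=\eps\psi$ this gives $c_0\eps^{p+1}\le\|Q_\rho\|_{p+1}^{p+1}$. Hence $\rho=\eps(1+o(1))$, and almost all of the mass stays bound forever.

Hypothesis \eqref{hyp} is unstable under perturbation of $V$, but the resolution theorem is not.

\begin{theorem}\label{thm:unif}
Assume \eqref{hyp} and fix $c_1>0$. There is $\eps_0>0$ with the following property. Let $\|W\|_\beta\le\eps_0$, and suppose that
\begin{equation}\label{Whyp}
n\ge9\qquad\text{or}\qquad\sigma\la W\psi,\psi\ra\ge c_1\|W\|_\beta .
\end{equation}
Then every solution of
\begin{equation}\label{nlsW}
i\partial_tu=(H+W)u+\sigma|u|^{p-1}u
\end{equation}
with $\|u_0\|_{H^1}\le\eps_0$ is global and satisfies \eqref{resolution}. Here $Q_\rho$ is zero or the profile of a standing wave of \eqref{nlsW}, and depends only on $W$ and $\rho$. If $\sigma=1$, then $\rho^{p-1}\les\|W\|_\beta$.
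\end{theorem}

The size of the data is independent of $W$, whether $H+W$ has a negative eigenvalue, a zero eigenvalue, or none. For example, let $n\ge9$, $\sigma=1$ and $W=-\delta W_1$, with $W_1\ge0$ nonzero and $\delta>0$ small. The proof of Lemma~\ref{lem:profile} shows that the solitons reach frequency $E=0$ at a finite mass, with $\rho^{p-1}\approx\delta$. Theorem~\ref{thm:unif} includes this zero frequency soliton, and it includes data far larger than all of the small solitons.

We note two limitations. For $5\le n\le8$ we do not treat perturbations $W$ that can cancel the nonlinear frequency shift. Also, Theorem~\ref{thm:damp} is a uniform approximation as $\eps\to0$. It does not assert a rate of decay as $t\to\infty$ for fixed $\eps$.

Our proofs use dispersive bounds only for the free evolution. We combine a compactness theorem with a Liouville theorem, a scheme introduced for the KdV equation by Martel and Merle \cite{MM}. The pairing of forward and backward Duhamel formulas in dimensions $n\ge5$ is taken from \cite{T1}, and the use of rapidly growing Morawetz weights from \cite{T2}. The new linear ingredient is Proposition~\ref{prop:linear}. It says that a solution which neither receives nor emits radiation is close to a multiple of $\psi$, and it takes the place of a spectral gap.

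In Section~\ref{sec:nonrad} we study nonradiating solutions and prove asymptotic compactness. Section~\ref{sec:damp} contains the proof of Theorem~\ref{thm:damp}. In Section~\ref{sec:liou} we prove the Liouville theorem and deduce Theorems~\ref{thm:main} and~\ref{thm:unif}. Section~\ref{sec:spec} describes the zero energy eigenspace and the nonlinear profiles that bifurcate from it. Two integral estimates are deferred to Section~\ref{sec:ests}.

\section{Nonradiating Solutions}\label{sec:nonrad}

Write $N(u)=|u|^{p-1}u$, $2^*=\frac{2n}{n-2}$ and $\la f,g\ra=\int f\bar g$. We use the standard $H^1$ theory \cite[Chapters 3, 4]{Caz}. Solutions of \eqref{nlsW} in $L^\infty_{loc}H^1$ are unique, are continuous in $H^1$, and conserve mass and energy. By the conservation laws and the Sobolev inequality, small data give global solutions with $\sup_t\|u(t)\|_{H^1}\les\|u_0\|_{H^1}$, uniformly for $\|W\|_\beta\le1$.

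For $0<\nu<\frac12$ define $r_\pm\in(1,2)$ by $n(\frac1{r_\pm}-\frac12)=2\pm\nu$. By the assumption on $p$, we may fix $\nu$ so small that $pr_\pm$ and $\frac{n(p-1)}{2\pm\nu}$ all lie in $(2,2^*)$. Let
$$X=L^{r_+}\cap L^{r_-}\subset H^{-2},\qquad Y=L^{\frac n{2+\nu}}\cap L^{\frac n{2-\nu}} .$$
The H\"older and Sobolev inequalities give $\|Bf\|_X\le\|B\|_Y\|f\|_2$ and $\||f|^{p-1}\|_Y\les\|f\|_{H^1}^{p-1}$. In particular
\begin{equation}\label{lip}
\|N(f)-N(g)\|_X\les(\|f\|_{H^1}+\|g\|_{H^1})^{p-1}\|f-g\|_2 .
\end{equation}
If $B\in Y$, and $f_j$ is bounded in $L^2$ and tends to zero in $L^2_{loc}$, then $Bf_j\to0$ in $X$. The free dispersive estimate gives
\begin{equation}\label{disp}
|\la e^{it\Delta}F,F'\ra|\les k(t)\|F\|_X\|F'\|_X,\qquad k(t)=\min(|t|^{-2+\nu},|t|^{-2-\nu}).
\end{equation}
The reason for these exponents is that
\begin{equation}\label{kint}
\int_0^\infty t\,k(t)\,dt<\infty,\qquad\int_L^\infty t\,k(t)\,dt\les L^{-\nu}.
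\end{equation}

Suppose that $w:\R\to L^2$ is bounded and weakly continuous, and that $i\partial_tw+\Delta w=F\in L^\infty_tX$. For Schwartz $\phi$ we have $\|e^{is\Delta}\phi\|_{r_+'}\les\la s\ra^{-2-\nu}$. Therefore $e^{-it\Delta}w(t)$ has weak limits $w^\pm\in L^2$ as $t\to\pm\infty$, and
\begin{equation}\label{duh}
\begin{aligned}
\la w(0),\phi\ra&=\la w^+,\phi\ra+i\int_0^\infty\la F(s),e^{is\Delta}\phi\ra\,ds\\
&=\la w^-,\phi\ra-i\int_{-\infty}^0\la F(s),e^{is\Delta}\phi\ra\,ds .
\end{aligned}
\end{equation}

\begin{defin}
Such a function $w$ is nonradiating if $w^+=w^-=0$.
\end{defin}

If $\{w(t):t\in\R\}$ is precompact in $L^2$, then $w$ is nonradiating. By \eqref{duh} and dominated convergence, the property is preserved when $w_j$ and $F_j$ are uniformly bounded and converge weakly for each $t$.

The next lemma shows that the potential is invisible along weakly null sequences. It is proved in Section~\ref{sec:ests}.

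\begin{lemma}\label{lem:dd}
Let $V$ be any potential with $\|V\|_\beta<\infty$. Suppose that
$$i\partial_tw_j+\Delta w_j=Vf_j+G_j,$$
with $w_j$ and $f_j$ bounded in $L^\infty_tL^2$ and $G_j$ bounded in $L^\infty_tX$. Assume that $f_j(t)\wto0$ for each $t$, that $w_j^+=0$, and that $\la w_j(0),w_j^-\ra\to0$. Then
$$\limsup_j\|w_j(0)\|_2\le C\sup_t\limsup_j\|G_j(t)\|_X,$$
where $C$ depends only on $n$ and $\nu$.
\end{lemma}

Our first application needs no spectral assumption. It is a small data version, with a potential, of the compactness theorem in \cite{T1}.

\begin{prop}\label{prop:compact}
There is $\eps_1=\eps_1(n,p)>0$ with the following property. Let $\|V\|_\beta<\infty$, and let $u$ solve \eqref{nls} for $t\ge0$ with $\sup_t\|u(t)\|_{H^1}\le\eps_1$. Then $e^{-it\Delta}u(t)\wto u_+$ in $H^1$, and
$$\{u(t)-e^{it\Delta}u_+:t\ge0\}$$
is precompact in $H^1$. Each of its limit points as $t\to\infty$ is the initial value of a solution on $\R$ with precompact orbit in $H^1$. This solution has mass $\|u_0\|_2^2-\|u_+\|_2^2$, and its $H^1$ norm is at most $\sup_t\|u(t)\|_{H^1}$.
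\end{prop}

\begin{proof}
Extend $u$ to $t<0$ by $e^{it\Delta}u_0$. It then solves $i\partial_tu+\Delta u=F$ with $F=\mathbf 1_{t>0}(Vu+\sigma N(u))\in L^\infty_tX$. Put $u_+=u^+\in H^1$ and $v=u-e^{it\Delta}u_+$. Then $v$ solves the same linear equation, with $v^+=0$ and $v^-=g:=u_0-u_+$. Also $\|v(t)\|_2^2\to\|u_0\|_2^2-\|u_+\|_2^2$.

Let $t_j\to\infty$, and let $u_j,v_j,F_j$ be the translates $u(t_j+\cdot)$, $v(t_j+\cdot)$, $F(t_j+\cdot)$. For each $t$, the free wave $\xi_j=u_j-v_j$ tends to zero in $L^q$, $2<q<2^*$, and in $H^1_{loc}$. The $u_j$ are bounded in $H^1$ and uniformly Lipschitz in $H^{-1}$. So along a subsequence $u_j(t)$ and $v_j(t)$ converge weakly in $H^1$ to a limit $v_\infty(t)$, for every $t$. By Rellich's theorem, $F_j(t)\wto Vv_\infty(t)+\sigma N(v_\infty(t))$. Thus $v_\infty$ solves \eqref{nls} on $\R$. It is nonradiating, by \eqref{duh} and because $v_j^-=e^{it_j\Delta}g\wto0$.

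Let $w_j=v_j-v_\infty$. The translate $w_j(t+\cdot)$ has limit zero at $+\infty$ and limit $e^{i(t+t_j)\Delta}g$ at $-\infty$. Moreover
$$\la w_j(t),e^{i(t+t_j)\Delta}g\ra=\la e^{-i(t+t_j)\Delta}v(t+t_j),g\ra-\la v_\infty(t),e^{i(t+t_j)\Delta}g\ra\to0 .$$
Hence Lemma~\ref{lem:dd} applies at every base time $t$. At each fixed time, for large $j$, the sources are $f_j=u_j-v_\infty$ and $G_j=\sigma(N(u_j)-N(v_\infty))$. Since $\xi_j\to0$ in $L^{pr_\pm}$, we have $N(u_j)-N(v_j)\to0$ in $X$. By \eqref{lip}, the number $M_0=\sup_t\limsup_j\|w_j(t)\|_2$ satisfies $M_0\le C\eps_1^{p-1}M_0$. So $M_0=0$ if $\eps_1$ is small.

It follows that $u_j(t)\to v_\infty(t)$ in $L^q$ for $2<q<2^*$. Hence $N'(u_j)\to N'(v_\infty)$ in $Y$ for each $t$, where $N'$ is the real derivative of $N$. Now apply Lemma~\ref{lem:dd} to a spatial derivative $\partial w_j$. This time $f_j=\partial(u_j-v_\infty)$ and
$$G_j=(\partial V)(u_j-v_\infty)+\sigma\big[N'(u_j)\partial w_j+N'(u_j)\partial\xi_j+(N'(u_j)-N'(v_\infty))\partial v_\infty\big].$$
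For each $t$, all terms except $N'(u_j)\partial w_j$ tend to zero in $X$. That term has norm $O(\eps_1^{p-1}\|\partial w_j\|_2)$. As before we conclude that $\partial w_j(t)\to0$ in $L^2$.

Thus $v(t_j+t)\to v_\infty(t)$ in $H^1$ for each $t$. This proves precompactness, and it shows that the orbit of $v_\infty$ lies in the closure of $\{v(t):t\ge0\}$.
\end{proof}

From now on $V$ satisfies \eqref{hyp}.

\begin{prop}\label{prop:linear}
For each $\delta>0$ there is $C_\delta$ such that every nonradiating solution of $i\partial_tw=Hw+G$ with $G\in L^\infty_tX$ satisfies
$$\|w-\la w,\psi\ra\psi\|_{L^\infty_tL^2}\le\delta\|w\|_{L^\infty_tL^2}+C_\delta\|G\|_{L^\infty_tX}.$$
\end{prop}

\begin{proof}
Suppose not. After normalizing and translating in time, we obtain nonradiating $w_j$ with
$$\|w_j\|_{L^\infty_tL^2}=1,\qquad\|G_j\|_{L^\infty_tX}\to0,\qquad\|w_j(0)-\la w_j(0),\psi\ra\psi\|_2\ge\delta/2 .$$
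The $w_j$ are uniformly Lipschitz in $H^{-2}$. Along a subsequence, $w_j(t)\wto w(t)=e^{-itH}w(0)$ for every $t$, and $w$ is nonradiating. Lemma~\ref{lem:dd}, applied to $w_j-w$, gives $w_j(0)\to w(0)$ in $L^2$. So $w^\perp=w-\la w,\psi\ra\psi$ is a nonzero, nonradiating solution of $i\partial_tw^\perp=Hw^\perp$.

By Lemma~\ref{lem:spec}, $w^\perp(0)$ lies in the continuous spectral subspace of $H$. The RAGE theorem gives times $t_j$ with $w^\perp(t_j)\wto0$, and then $w^\perp(t_j+t)\wto0$ for all $t$. Lemma~\ref{lem:dd} now gives $\|w^\perp(t_j)\|_2\to0$. This contradicts the conservation of mass.
\end{proof}

\section{Radiation damping: the leading term}\label{sec:damp}

It is convenient to divide a solution by its size. If $u$ solves \eqref{nlsW} and $\omega=\rho^{p-1}$, then $U=u/\rho$ solves
\begin{equation}\label{scaled}
i\partial_tU=(H+W)U+\sigma\omega N(U).
\end{equation}
The following estimate says that, on average in time, $U$ decays almost as fast as $\psi$. Its proof is in Section~\ref{sec:ests}.

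\begin{lemma}\label{lem:mor}
Let $4\le m<n$ and $C_0\ge1$. Let $U$ solve \eqref{scaled}, with $\|W\|_\beta\le1$, $\sup_t\|U\|_{H^1}\le C_0$, and $\omega$ small in terms of $m$ and $C_0$. For every bounded interval $I$ and all $1\le R\le R'$,
\begin{multline*}
\int_I\int_{|x|\le2R}\big(|x|^{m-2}|\nabla U|^2+|x|^{m-4}|U|^2\big)\,dx\,dt\\
\les|I|+R^{m-2}R'+R^{m-2}\int_I\int_{|x|>R'}|U|^{p+1}\,dx\,dt .
\end{multline*}
The last term may be omitted if $\sigma=1$.
\end{lemma}

For the rest of this section we are in the setting of Theorem~\ref{thm:damp}. Put
$$U=u_\eps/\eps,\qquad z=\la U,\psi\ra,\qquad\omega=\eps^{p-1},\qquad\ell=\omega^{-\frac12},\qquad T=\ell^{n-2}=\eps^{-\alpha}.$$
We will see that $z$ rotates on the time scale $1/\omega$, emits waves of length $\ell$, and decays on the much longer time scale $T$.

Fix $\tau>0$ and $K>0$ with $K^2>2c_0$. Choose $\phi\in C_c^\infty(\R)$ with $0\le\phi\le1$ and $\phi=1$ on $[-1,1]$. Let $P$ be the Fourier multiplier $\phi(\ell^2|\xi|^2/K^2)$. Below, $o(1)$ refers to $\eps\to0$ with $\tau$ and $K$ fixed. Constants may depend on $\tau$ and $K$, except in the expression $O(K^{-1})$.

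\begin{lemma}\label{lem:split}
Uniformly in $t\in\R$, we have $\|U\|_{H^1}\les1$, $\|V(U-z\psi)\|_1=o(1)$, and
\begin{align}
\|U-z\psi-PU\|_2&=O(K^{-1})+o(1),\label{split}\\
|z|^2+\|PU\|_2^2&=1+O(K^{-1})+o(1).\label{mass}
\end{align}
Uniformly for $t\in\R$ and $s$ in a bounded set,
\begin{equation}\label{mono}
z(t+s/\omega)=e^{-ic_0|z(t)|^{p-1}s}z(t)+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Conservation of mass and energy gives $\|U\|_2=1+o(1)$ and $\la HU,U\ra\les\omega$. By Lemma~\ref{lem:spec}, $U=q\psi+\eta$ with $|q|+\|\eta\|_2\les1$ and $\|\nabla\eta\|_2\les\ell^{-1}$. Splitting frequencies at $|\xi|=\ell^{-1/2}$ shows that $\la\eta,\psi\ra=o(1)$, so $z=q+o(1)$. Hence $U-z\psi=o(1)$ in $L^r$ for $2<r\le2^*$, and $V(U-z\psi)=o(1)$ in $L^1$.

Next, $\|(1-P)\eta\|_2=O(K^{-1})$ and $\|P\psi\|_2=o(1)$. These give \eqref{split} and then \eqref{mass}. Finally
$$i\dot z=\omega\la N(U),\psi\ra=\omega\big(c_0|z|^{p-1}z+o(1)\big),$$
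and \eqref{mono} follows from Gronwall's inequality.
\end{proof}

We use the endpoint Strichartz estimates of Keel and Tao \cite{KT}: a solution of $i\partial_tw+\Delta w=F$ satisfies
$$\|w\|_{L^\infty_tL^2\cap L^2_tL^{2^*}}\les\|w(0)\|_2+\|F\|_{L^2_tL^{\frac{2n}{n+2}}}.$$
Together with Bernstein's inequality they give
\begin{equation}\label{bern}
\Big\|\int e^{-is\Delta}PF(s)\,ds\Big\|_2\les T^{-\frac12}\|F\|_{L^2_tL^1}.
\end{equation}
Define
$$g(t)=-i\int_0^tz(s)\,e^{-is\Delta}P(V\psi)\,ds .$$

\begin{lemma}\label{lem:source}
Uniformly for $0\le t\le\tau T$, we have $\|e^{-it\Delta}PU(t)-g(t)\|_2=o(1)$.
\end{lemma}

\begin{proof}
All time norms are over $[0,\tau T]$. Lemma~\ref{lem:mor} with $m=n-1$ and $R=R'=\ell$ gives
\begin{equation}\label{morT}
\int_0^{\tau T}\!\!\int_{|x|\le2\ell}\big(|x|^{n-3}|\nabla U|^2+|x|^{n-5}|U|^2\big)\,dx\,dt\les T .
\end{equation}
Let $\chi$ be a smooth function of $x/\ell$ that vanishes for $|x|\le\ell$ and equals one for $|x|\ge2\ell$. Write $VU+\omega N(U)=zV\psi+F_1+F_2$, where
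$$F_1=V(U-z\psi)+\omega(1-\chi)N(U),\qquad F_2=\omega\chi N(U).$$
Since $|U|^{p-1}$ is bounded in $L^{n/2}$, H\"older's inequality gives
$$\|(1-\chi)N(U)\|_1\les\|U\|_{L^{\frac n{n-2}}(|x|\le2\ell)}\les\ell^{\frac12}\big\||x|^{\frac{n-5}2}U\big\|_{L^2(|x|\le2\ell)} .$$
As $\omega\ell^{1/2}\to0$, it follows from \eqref{morT} and Lemma~\ref{lem:split} that $\|F_1\|_{L^2_tL^1}=o(T^{1/2})$.

To bound $F_2$, note that
$$(i\partial_t+\Delta)(\chi U)=(V+\omega|U|^{p-1})\chi U+2\nabla\chi\cdot\nabla U+(\Delta\chi)U .$$
The coefficient $V+\omega|U|^{p-1}$ is $o(1)$ in $L^{n/2}(|x|\ge\ell)$. We have $\|\nabla\chi\|_n+\ell\|\Delta\chi\|_n\les1$. So by \eqref{morT} the last two terms have norm $\les(\ell^{3-n}T)^{1/2}=\ell^{1/2}$ in $L^2_tL^{2n/(n+2)}$. The Strichartz estimates give $\|\chi U\|_{L^2_tL^{2^*}}\les\ell^{1/2}$. Hence $\|F_2\|_{L^2_tL^{2n/(n+2)}}\les\omega\ell^{1/2}=o(1)$.

Finally $\|PU(0)\|_2=o(1)$. The lemma follows from Duhamel's formula, using \eqref{bern} for $F_1$ and the Strichartz estimates for $F_2$.
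\end{proof}

\begin{lemma}\label{lem:fgr}
Uniformly for $0\le t\le\tau T$,
$$\|g(t)\|_2^2=\frac{2\gamma}{\alpha T}\int_0^t|z(s)|^{2+\alpha}\,ds+o(1).$$
\end{lemma}

\begin{proof}
Let $Z(E)=\int_0^te^{isE}z(s)\,ds$ and $b(E)=\max(E,0)^{\frac{n-2}2}\phi(E/K^2)^2$. On the support of $P$, the Fourier transform of $V\psi$ is $A+o(1)$. Plancherel's theorem in polar coordinates gives
$$\|g(t)\|_2^2=(1+o(1))\frac{A^2|S^{n-1}|}{2(2\pi)^nT}\int_\R b(E/\omega)|Z(E)|^2\,dE .$$
Since $b\in C_c^1$, we can write $b(E)=\int\check b(s)e^{isE}\,ds$ with $\check b\in L^1$. With $\tilde z=z\mathbf 1_{[0,t]}$, the last integral equals
$$2\pi\int\check b(s)\int\tilde z(t'-s/\omega)\,\overline{\tilde z(t')}\,dt'\,ds .$$
The inner integral is $O(T)$. By \eqref{mono}, and since $1/\omega=o(T)$, for bounded $s$ it equals
$$\int_0^te^{ic_0|z|^{p-1}s}|z|^2\,dt'+o(T).$$
Therefore
$$\int_\R b(E/\omega)|Z(E)|^2\,dE=2\pi\int_0^tb(c_0|z|^{p-1})|z|^2\,dt'+o(T).$$
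As $|z|\le1+o(1)$ and $K^2>2c_0$, we have $b(c_0|z|^{p-1})=c_0^{(n-2)/2}|z|^\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:damp}]
Let $y(s)=|z(sT)|^2$. By \eqref{mass} and Lemmas~\ref{lem:source} and~\ref{lem:fgr},
$$y(s)+\frac{2\gamma}\alpha\int_0^sy^{1+\frac\alpha2}=1+O(K^{-1})+o(1),\qquad0\le s\le\tau .$$
Since $K$ is arbitrary, Gronwall's inequality shows that $y(s)\to(1+\gamma s)^{-2/\alpha}$ uniformly on $[0,\tau]$.

It remains to show that the emitted mass does not return. Put $t_1=\tau T$ and $g_1=g(t_1-\ell)$. By \eqref{bern}, $\|g(t_1)-g_1\|_2\les(\ell/T)^{1/2}=o(1)$. So \eqref{split} and Lemma~\ref{lem:source} give
\begin{equation}\label{late}
\|e^{-it_1\Delta}U(t_1)-g_1\|_2\le(1+\gamma\tau)^{-1/\alpha}+O(K^{-1})+o(1).
\end{equation}
Both $VU+\omega N(U)$ and $P(V\psi)$ are bounded in $X$. By \eqref{disp} and \eqref{kint}, for all $t\ge t_1$,
$$\big|\la e^{-it\Delta}U(t)-e^{-it_1\Delta}U(t_1),g_1\ra\big|\les\int_{t_1}^\infty\!\!\int_0^{t_1-\ell}k(s-s')\,ds'\,ds\les\ell^{-\nu}.$$
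Since $\|U(t)\|_2$ is constant, \eqref{late} remains true with $t_1$ replaced by any $t\ge t_1$ on the left, uniformly in $t$. The Fourier support of $g_1$ shrinks to a point, so $\la e^{it\Delta}g_1,\psi\ra=o(1)$ uniformly in $t$. Hence $\sup_{t\ge t_1}|z(t)|$ is bounded by the right side of \eqref{late}. Taking $\tau$ and $K$ large completes the proof.
\end{proof}

\section{Classification of small compact solutions}\label{sec:liou}

We compare a solution with a profile that solves the stationary equation exactly when its frequency is nonpositive, and approximately otherwise. The profile is constructed in Section~\ref{sec:spec}.

\begin{lemma}\label{lem:profile}
Let $\omega>0$, and let $\Omega=\omega+\|W\|_\beta$ be small. There are $E\in\R$ and real functions $Q\in H^2$ and $\cR\in L^2$ such that
$$(H+W)Q+\sigma\omega N(Q)=EQ+\cR,\qquad\|Q\|_2=1,\qquad\la\cR,Q\ra=0,$$
and $\cR=0$ if $E\le0$. As $\Omega\to0$, we have $Q\to\psi$ in $H^2\cap L^\infty$ and
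\begin{equation}\label{Eformula}
E=\la W\psi,\psi\ra+\sigma c_0\omega+o(\Omega).
\end{equation}
If $n\ge9$, then $\|Q\|_X\les1$ and $\|\cR\|_X+\|\cR\|_2\les|E|$. In all dimensions $n\ge5$, if $E<0$ then $|E|\,\|Q\|_X=o(1)$.
\end{lemma}

\begin{prop}\label{prop:liou}
There is $\eps_2>0$ with the following property. Let $W$ satisfy \eqref{Whyp} and $\|W\|_\beta\le\eps_2$. Let $v\ne0$ solve \eqref{nlsW} on $\R$, with precompact orbit in $H^1$ and $\sup_t\|v\|_{H^1}\le\eps_2$. Put $\rho=\|v\|_2$, and let $Q,E$ be given by Lemma~\ref{lem:profile} with $\omega=\rho^{p-1}$. Then $E\le0$, and $v=\rho\,e^{i\theta_0-iEt}Q$ for some $\theta_0\in\R$.
\end{prop}

We argue by contradiction. Take a sequence of counterexamples $(v,W)$ with $\sup_t\|v\|_{H^1}+\|W\|_\beta\to0$, and suppress the index. All $o(1)$ terms refer to this sequence and are uniform in $t$. Let $U=v/\rho$, which is a nonradiating solution of \eqref{scaled}, and let $z=\la U,\psi\ra$.

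\begin{lemma}\label{lem:close}
We have $\sup_t\|U\|_{H^1}\les1$, $\|U-z\psi\|_2=o(1)$ and $|z|=1+o(1)$.
\end{lemma}

\begin{proof}
Let $\Lambda=\sup_t\|\nabla v\|_2$, and suppose that $\Lambda/\rho\to\infty$ along a subsequence. Translate time so that $\|\nabla v(0)\|_2\ge\Lambda/2$. For each spatial derivative, $w=\partial v/\Lambda$ is nonradiating and tends weakly to zero at every time. It solves $i\partial_tw+\Delta w=Vw+G$ with
$$G=\Lambda^{-1}\big(\partial(V+W)\big)v+Ww+\sigma N'(v)w=o(1)\quad\text{in }L^\infty_tX .$$
Lemma~\ref{lem:dd} gives $\|w(0)\|_2\to0$, a contradiction. This proves the first claim. The others follow from Proposition~\ref{prop:linear}, since $WU+\sigma\omega N(U)=o(1)$ in $X$.
\end{proof}

\subsection{Comparison with the profile}

\begin{lemma}\label{lem:phase}
Far enough along the sequence, the following holds. If $E\le0$, then $U=e^{i\theta_0-iEt}Q$. If $E>0$, there is a real function $\theta\in C^1(\R)$ with
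\begin{equation}\label{posfreq}
\|U-e^{-i\theta}\psi\|_2=o(1),\qquad\dot\theta=E(1+o(1)).
\end{equation}
\end{lemma}

\begin{proof}
If $n\le8$, then $\sigma E\approx\Omega$ by \eqref{Whyp} and \eqref{Eformula}. Suppose first that $n\le8$ and $\sigma=1$. Then $E\approx\Omega$, and by Lemma~\ref{lem:close}
$$i\dot z=\la WU,\psi\ra+\omega\la N(U),\psi\ra=Ez+o(\Omega).$$
So \eqref{posfreq} holds with $z=|z|e^{-i\theta}$.

In the remaining cases, either $n\ge9$ or $-E\approx\Omega$. Either way Lemma~\ref{lem:profile} gives
\begin{equation}\label{smallX}
(\omega+\|\cR\|_2)\|Q\|_X=o(1).
\end{equation}
Let $\zeta=\la U,Q\ra=|\zeta|e^{-i\theta}$, so that $|\zeta|=1+o(1)$. Put $w=U-e^{-i\theta}Q$. Then $\|w\|_2=o(1)$, and $w$ has precompact orbit. Since $U$ and $Q$ are unit vectors, $|\la w,Q\ra|=1-|\zeta|=\frac12\|w\|_2^2$. Hence
\begin{equation}\label{orth}
|\la w,\psi\ra|\le\tfrac12\|w\|_2^2+\|Q-\psi\|_2\|w\|_2=o(1)\|w\|_2 .
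\end{equation}
The equations for $U$ and $Q$ give
$$i\dot\zeta=E\zeta+\la w,\cR\ra+\sigma\omega\big[\la N(U)-N(e^{-i\theta}Q),Q\ra-\la w,N(Q)\ra\big].$$
Now $\dot\theta=\operatorname{Re}(i\dot\zeta/\zeta)$, and $Q$ is bounded in $L^2\cap L^\infty$. So by \eqref{lip},
\begin{equation}\label{thetadot}
|\dot\theta-E|\les(\omega+\|\cR\|_2)\|w\|_2 .
\end{equation}
Next, $i\partial_tw=Hw+G$ with
$$G=Ww+\sigma\omega\big(N(U)-N(e^{-i\theta}Q)\big)+e^{-i\theta}\big((E-\dot\theta)Q+\cR\big).$$
By \eqref{lip}, \eqref{smallX} and \eqref{thetadot}, $\|G\|_X\le o(1)\|w\|_2+\|\cR\|_X$. We apply Proposition~\ref{prop:linear} with $\delta=\frac12$, use \eqref{orth}, and absorb the terms containing $w$. This gives
$$\|w\|_{L^\infty_tL^2}\les\|\cR\|_X .$$
If $E\le0$, then $\cR=0$, so $w=0$ and $\dot\theta=E$. If $E>0$, then $n\ge9$ and $\|w\|_2\les E$. In that case \eqref{thetadot} gives \eqref{posfreq}.
\end{proof}

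\subsection{The case of positive frequency}

To finish the proof of Proposition~\ref{prop:liou} we show that \eqref{posfreq} with $E>0$ forces $U$ to radiate.

Let $\Phi(s,x)=(1+is)^{-\frac n2}\exp(-\frac{|x|^2}{4(1+is)})$, which is a free solution, and put $\Phi_E(s)=\Phi(s,\sqrt E\,\cdot)$. Since $U$ is nonradiating, \eqref{duh} and a change of variables give, for every $t_0$,
\begin{equation}\label{norad}
\int_\R\big\la\big[(V+W)U+\sigma\omega N(U)\big](t_0+s/E),\Phi_E(s)\big\ra\,ds=0 .
\end{equation}
We have $|\Phi_E(s)|\les\la s\ra^{-n/2}$. By \eqref{posfreq}, $(V+W)U=e^{-i\theta}V\psi+o(1)$ in $L^1$, and $\theta(t_0+s/E)-\theta(t_0)=s(1+o(1))$. Since $E\to0$, dominated convergence shows that the linear term in \eqref{norad} equals
$$e^{-i\theta(t_0)}A\int_\R e^{-is}(1-is)^{-\frac n2}\,ds+o(1)=e^{-i\theta(t_0)}\frac{2\pi A}{e\,\Gamma(n/2)}+o(1),$$
uniformly in $t_0$. Because $A\ne0$, the nonlinear term in \eqref{norad} has modulus at least $2c>0$ for every $t_0$, with $c$ independent of the index.

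Fix one solution far along the sequence. Its orbit is precompact, so $\sup_t\|N(U)\|_{L^{r_+}(|x|>R)}\to0$ as $R\to\infty$. Also $\int\|\Phi_E(s)\|_{r_+'}\,ds<\infty$. For some large $R$ we therefore have
$$c\le C\omega\int_\R\la s\ra^{-\frac n2}\,b_R(t_0+s/E)\,ds\quad\text{for all }t_0,\qquad b_R(t):=\|N(U(t))\|_{L^1(|x|\le R)},$$
with $C$ independent of $R$ and of the index. The function $b_R$ is bounded. Averaging over $t_0\in[-S,S]$ gives
\begin{equation}\label{avg}
c\le C\omega\,\limsup_{S\to\infty}\frac1{2S}\int_{-S}^Sb_R(t)\,dt .
\end{equation}

Take $m=n-\nu$ and $\frac1r=1-\frac{2+\nu}n$. Then $0<n(\frac1r-\frac12)=\frac{n-4}2-\nu<\frac{m-4}2$. Two applications of H\"older's inequality give
$$b_R\le\||U|^{p-1}\|_{\frac n{2+\nu}}\|U\|_{L^r(|x|\le R)}\les1+\big\||x|^{\frac{m-4}2}U\big\|_{L^2(|x|\le R)} .$$
By Lemma~\ref{lem:mor}, for every $R'\ge R$,
$$\limsup_{S\to\infty}\frac1{2S}\int_{-S}^Sb_R^2\,dt\les1+R^{m-2}\sup_t\int_{|x|>R'}|U|^{p+1}\,dx .$$
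The last term tends to zero as $R'\to\infty$, again by precompactness. So \eqref{avg} yields $c\le C\omega$, with constants independent of the index. This is false once $\omega$ is small, and Proposition~\ref{prop:liou} is proved.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:unif}]
Choose $\eps_0\le\eps_2$ so small that $\sup_t\|u(t)\|_{H^1}\le\min(\eps_1,\eps_2)$. Apply Proposition~\ref{prop:compact} with the potential $V+W$, and define $\rho$ by \eqref{resolution}. If $\rho=0$, the only limit point of $u(t)-e^{it\Delta}u_+$ is zero.

If $\rho>0$, Proposition~\ref{prop:liou} shows that $E\le0$ and that every limit point has the form $e^{i\theta_0}Q_\rho$. Here $Q_\rho=\rho Q$, and $Q,E$ correspond to $\omega=\rho^{p-1}$. By precompactness, the distance in $H^1$ from $u(t)-e^{it\Delta}u_+$ to this circle tends to zero. This is \eqref{resolution}.

For $\sigma=1$, the inequality $E\le0$ and \eqref{Eformula} give $\rho^{p-1}\les\|W\|_\beta$. In particular $\rho=0$ if $W=0$. For $\sigma=-1$ and $W=0$, \eqref{Eformula} shows that $E<0$ for all small $\omega$. Lemma~\ref{lem:profile} then provides the standing waves of Theorem~\ref{thm:main}, with the stated asymptotics.
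\end{proof}

\section{Spectral characterization}\label{sec:spec}

Let $G_\lambda=(-\Delta+\lambda)^{-1}$ for $\lambda\ge0$. Let $B_s$ be the space of real continuous functions with $\sup_x\la x\ra^s|f(x)|<\infty$.

\begin{lemma}\label{lem:spec}
Assume \eqref{hyp}. Zero is the only eigenvalue of $H$. It is simple, $0<\psi\les\la x\ra^{2-n}$, and $A\ne0$. For each $f\in H^1$ there is $q\in\mathbb C$ with $|q|\les\|f\|_2$ and
$$\|\nabla(f-q\psi)\|_2^2\les\la Hf,f\ra .$$
\end{lemma}

\begin{proof}
There are no positive eigenvalues, by Kato's theorem. An eigenvalue at the bottom of the spectrum is simple, with a positive eigenfunction. For both facts see \cite[Sections XIII.12, XIII.13]{RS}. The eigenfunction is bounded, and $\psi=-G_0V\psi$ gives $\psi\les\la x\ra^{2-n}$.

Let $\bar\psi(r)>0$ be the spherical mean of $\psi$, and let $M(r)=\sup_{s\ge r}\bar\psi(s)$. If $A=0$, the divergence theorem gives
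$$|S^{n-1}|\,r^{n-1}|\bar\psi'(r)|=\Big|\int_{|x|>r}V\psi\,dx\Big|\les r^{n-\beta}M(r).$$
Integrating from infinity yields $M(r)\les r^{2-\beta}M(r)$, which is impossible for large $r$. So $A\neq0$.

On $\dot H^1$ the form $\la Hf,f\ra$ is nonnegative and is a compact perturbation of $\|\nabla f\|_2^2$. A null vector satisfies $f=-G_0Vf$ with $Vf\in L^1\cap L^2$. As $n\ge5$, it lies in $L^2$ and so is a multiple of $\psi$. The form is therefore coercive on the orthogonal complement of $\psi$ in $\dot H^1$. Take $q=-\la f,V\psi\ra/\|\nabla\psi\|_2^2$, so that $f-q\psi$ lies in this complement.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:profile}]
Fix $s$ with $\max(\frac n2,\frac np)<s<n-2$. If $n\ge9$, we also require $s>\frac n{r_+}=\frac n2+2+\nu$. Then $B_s\subset L^2$, and $B_s\subset X$ when $n\ge9$. Put $s'=\min(\beta,ps)>n$.

The kernel of $G_\lambda$ is positive, and it is decreasing and continuous in $\lambda$. So $G_\lambda$ maps the unit ball of $B_{s'}$ to a bounded, equicontinuous subset of $B_{n-2}$, uniformly for $0\le\lambda\le1$. It is norm continuous in $\lambda$ as a map into $L^\infty$. Consequently $G_\lambda:B_{s'}\to B_s$ is compact and norm continuous in $\lambda$.

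Choose a real $\varphi\in C_c^\infty$ with $\la\psi,\varphi\ra=1$. We solve
\begin{equation}\label{LS}
g+G_\lambda\big[(V+W)g+\sigma\omega\|g\|_2^{1-p}N(g)-\kappa\varphi\big]=0,\qquad\la g,\varphi\ra=1,
\end{equation}
for $(g,\kappa)\in B_s\times\R$. When $\lambda$, $\omega$ and $W$ vanish, this is a linear system with solution $(\psi,0)$, and its operator is a compact perturbation of the identity. That operator is injective. Indeed, $Hg=\kappa\varphi$ implies $\kappa=0$ on pairing with $\psi$, and then $\la g,\varphi\ra=0$ implies $g=0$.

The map $g\mapsto\|g\|_2^{1-p}N(g)$ is Lipschitz from a neighborhood of $\psi$ in $B_s$ to $B_{s'}$. By the contraction principle, \eqref{LS} has a solution for small $\lambda+\Omega$. It depends continuously on the parameters and tends to $(\psi,0)$ as $\lambda+\Omega\to0$. With $Q=g/\|g\|_2$ and $\kappa'=\kappa/\|g\|_2$ we obtain
$$(H+W+\lambda)Q+\sigma\omega N(Q)=\kappa'\varphi,$$
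and $Q\to\psi$ in $B_s\cap H^2$. Pairing with $\psi$ gives
$$\kappa'=\lambda(1+o(1))+\la W\psi,\psi\ra+\sigma c_0\omega+o(\Omega).$$

If $\kappa'\ge0$ at $\lambda=0$, take $\lambda=0$, $E=\kappa'\la Q,\varphi\ra$ and $\cR=\kappa'\varphi-EQ$. Otherwise $\kappa'$ vanishes at a smallest $\lambda\in(0,C\Omega)$, and we take $E=-\lambda$ and $\cR=0$. In both cases \eqref{Eformula} holds, and the bounds for $n\ge9$ are immediate.

If $E=-\lambda<0$, then $\lambda Q=\lambda G_\lambda f$ with $f$ bounded in $L^1\cap L^\infty$. Fix $1<q<\min(r_+,\frac n{n-2})$. The kernel of $\lambda G_\lambda$ has $L^q$ norm $C\lambda^{\frac n2(1-\frac1q)}$, so Young's inequality gives $\lambda\|Q\|_X=o(1)$.
\end{proof}

\subsection{Examples of $V(x)$}
Let $\psi$ be any smooth positive function equal to a multiple of $|x|^{2-n}$ for large $|x|$. Then $V=\Delta\psi/\psi\in C_c^\infty$ satisfies \eqref{hyp}, because $\la Hf,f\ra=\int\psi^2|\nabla(f/\psi)|^2$.

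More generally, let $\|V_1\|_\beta<\infty$ with $V_1$ negative somewhere, and let $\mu>0$ be the largest coupling constant for which $-\Delta+\mu V_1\ge0$. By compactness the form has a null vector in $\dot H^1$, and this vector lies in $L^2$ as in the proof of Lemma~\ref{lem:spec}. So $V=\mu V_1$ satisfies \eqref{hyp}. Thus every such family passes through our hypothesis at the moment it acquires its first bound state, compare \cite{KS}.

\section{Integral Estimates}\label{sec:ests}

\begin{proof}[Proof of Lemma~\ref{lem:dd}]
For a bounded interval $I$ write $\cI(F;I)=\int_Ie^{-is\Delta}F(s)\,ds$. Let $I\subset[0,\infty)$ and $I'\subset(-\infty,0]$, and suppose that $\cI(F;I)$ and $\cI(F;I')$ belong to $L^2$. Then
\begin{equation}\label{pair}
|\la\cI(F;I),\cI(F;I')\ra|\les\int_I\int_{I'}k(s-s')\|F(s)\|_X\|F(s')\|_X\,ds'\,ds .
\end{equation}
To see this, apply $e^{\delta\Delta}$ to both factors. This operator maps $X$ into $L^2$ and is a contraction on $X$. Then use \eqref{disp} and let $\delta\to0$.

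Put $F_j=Vf_j+G_j$. By Duhamel's formula, $\|\cI(F_j;I)\|_2\le2\|w_j\|_{L^\infty_tL^2}$ for every bounded $I$. By \eqref{duh},
$$\|w_j(0)\|_2^2-\la w_j(0),w_j^-\ra=-\lim_{S\to\infty}\lim_{S'\to\infty}\la\cI(F_j;[0,S]),\cI(F_j;[-S',0])\ra .$$
By \eqref{pair} and \eqref{kint}, for each $L\geq1$ this equals
\begin{equation}\label{window}
-\la\cI(F_j;[0,L]),\cI(F_j;[-L,0])\ra+O(L^{-\nu}),
\end{equation}
uniformly in $j$.

The local smoothing estimate \cite{CS} states that $\|\chi e^{is\Delta}f\|_{L^2(I;H^{1/2})}\les\|f\|_2$ for $\chi\in C_c^\infty$. Since $V$ is bounded and vanishes at infinity, it implies that $f\mapsto Ve^{is\Delta}f$ is compact from $L^2$ to $L^2(I\times\R^n)$. The adjoint is compact as well, and $f_j\wto0$ in $L^2(I\times\R^n)$. Hence $\cI(Vf_j;I)\to0$ in $L^2$, and $\cI(G_j;I)$ is bounded in $L^2$.

We may therefore replace $F_j$ by $G_j$ in \eqref{window}, with an error $o(1)$. Now \eqref{pair}, \eqref{kint} and Fatou's lemma give
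$$\limsup_j\|w_j(0)\|_2^2\le C\Big(\sup_t\limsup_j\|G_j(t)\|_X\Big)^2+O(L^{-\nu}).$$
Let $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mor}]
Write $r=|x|$. For a small $\delta>0$, to be chosen in terms of $m$ and $n$, let
$$h(r)=r^{m-2}\big(1+(r/R)^\delta\big)^{-\frac{m-2}\delta}\big(1+(r/R')^\delta\big)^{-\frac2\delta}.$$
Let $a$ be the radial function with $a(0)=a'(0)=0$ and $a''=h$. The exponent $\mu=rh'/h$ satisfies $-2\le\mu\le m-2$ and $|r\mu'|\le m\delta$. We also have
\begin{equation}\label{weights}
\frac{rh}{m-1}\le a'\le\min\big(r^{m-1},\,R^{m-2}r,\,2R^{m-2}R'\big).
\end{equation}
Moreover $h\approx r^{m-2}$ for $r\le2R$, and $a'\les rh$ for $r\le R'$. The derivatives of $a$ of orders one to four are bounded on $\R^n$. So the Morawetz identity holds for $H^1$ solutions:
\begin{multline}\label{morid}
\frac d{dt}\,2\operatorname{Im}\int\bar U\,\nabla a\cdot\nabla U=\mathcal Q(U)-2\int\nabla a\cdot\nabla(V+W)|U|^2\\
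+\sigma\omega\frac{2(p-1)}{p+1}\int\Delta a\,|U|^{p+1},
\end{multline}
where $\mathcal Q(U)=4\int\nabla^2a(\nabla U,\nabla\bar U)-\int\Delta^2a\,|U|^2$.

We claim that
\begin{equation}\label{coerc}
\mathcal Q(U)\gtrsim\int h\big(|\nabla U|^2+r^{-2}|U|^2\big).
\end{equation}
Expanding the nonnegative quantity $\int h|\partial_rU+\frac{n-2+\mu}{2r}U|^2$ and integrating by parts gives
$$4\int h|\partial_rU|^2\ge\int\frac h{r^2}\big[(n-2+\mu)^2+2r\mu'\big]|U|^2 .$$
A direct computation gives
$$\Delta^2a=\frac h{r^2}\Big[\mu^2+(2n-3)\mu+r\mu'+(n-1)(n-3)\Big(1-\frac{a'}{rh}\Big)\Big].$$
The eigenvalues of $\nabla^2a$ are $h$, in the radial direction, and $a'/r\ge h/(m-1)$. Subtracting the last two displays and using \eqref{weights}, we get
\begin{align*}
\mathcal Q(U)&\ge\int\frac h{r^2}\Big[1-\mu+r\mu'+(n-1)(n-3)\frac{a'}{rh}\Big]|U|^2\\
&\ge\Big[\frac{(n-1)(n-3)}{m-1}-(m-3)-m\delta\Big]\int\frac h{r^2}|U|^2 .
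\end{align*}
Since $m<n$, the constant is positive for small $\delta$. We also have $\Delta^2a\le Chr^{-2}$ and $\nabla^2a\ge h/(m-1)$. Together these prove \eqref{coerc}.

Now integrate \eqref{morid} over $I$. By \eqref{weights}, the boundary terms are $O(R^{m-2}R')$. The potential term is $O(|I|)$, because $a'\le r^{m-1}$ and $\beta>n$. If $\sigma=1$, the nonlinear term is nonnegative and can be dropped.

If $\sigma=-1$, we use $\Delta a\les h+R^{m-2}\mathbf 1_{r>R'}$. The second summand produces the last term in the lemma. For the first, the Sobolev inequality gives
$$\int h|U|^{p+1}\le\||U|^{p-1}\|_{\frac n2}\|h^{\frac12}U\|_{2^*}^2\les\int h\big(|\nabla U|^2+r^{-2}|U|^2\big).$$
This is absorbed by \eqref{coerc} when $\omega$ is small. Since $h\approx r^{m-2}$ for $r\le2R$, the lemma follows.
\end{proof}

\end{document}
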